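\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=2.2cm]{geometry}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{theoremletter}{Theorem}
\renewcommand{\thetheoremletter}{\Alph{theoremletter}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Fq}{\mathbb F_q}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\bd}{\mathbf d}
\newcommand{\Ccal}{\mathcal C}
\newcommand{\Kcal}{\mathcal K}
\newcommand{\Sp}{\mathbb S}
\DeclareMathOperator{\wt}{wt}

\title[Anderson's special polynomials]{A closed formula for Anderson's special polynomials}
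\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Anderson's log-algebraicity theorem attaches a polynomial $S_m(x,z)$ over
$\Fq[\theta]$ to each exponent $m$. We evaluate these special
polynomials, and their several-variable refinements, for every exponent
and every finite field. Up to Frobenius twists, their coefficients are
the Newton interpolation coefficients of one explicit polynomial, a
finite sum of products of binomial coefficients indexed by sequences of
carries. The formula has no denominators, so it contains the
log-algebraicity theorem for the Carlitz module. Its leading forms are
sums over the solutions of Kraft's equality. By counting these solutions
modulo $p$, we find the exact degree of $S_m$ in each of $z$, $x$ and
$\theta$. In particular, $S_m$ is independent of $\theta$ precisely when
$m\leqslant2q-1$.
\end{abstract}

\maketitle
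\tableofcontents

\section{Introduction}\label{sec:intro}
\subsection{Relation to earlier work}

Anderson proved that the exponential of a rank-one sign-normalized
Drinfeld module sends a twisted $A$-harmonic series to a polynomial
\cite{Anderson94,Anderson96}. For the Carlitz module, the values of these
special polynomials at torsion points take the place of cyclotomic units.
They express the values at $1$ of Goss's Dirichlet $L$-functions through
Carlitz logarithms \cite[Section 4]{Anderson96}, and Angl\`es and Taelman
related the module that they generate to the class module
\cite{AnglesTaelman}.

Angl\`es, Pellarin, and Tavares Ribeiro refined the theorem to several
variables \cite{APT16,APT18}. The resulting polynomials are equivalent to
the Anderson--Stark units studied in \cite{ATR17}. Extensions to general
coefficient rings and to Drinfeld modules of higher rank appear in
\cite{ANDTR17} and \cite{CEGP18}.

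Less is known about the polynomials themselves. Anderson bounded their
degrees and computed the first cases \cite[Proposition 8]{Anderson96}.
Thakur evaluated them for special families of exponents
\cite[Section 8.10]{Thakur04}. Recently, Bassil and Papanikolas evaluated
some of the underlying series at torsion points by means of dual
Gauss--Thakur sums \cite[Section 8]{BP26}.

Our argument uses several known techniques. Interpolating power sums by
the Frobenius twists of a fixed polynomial goes back to Anderson and
Thakur \cite{AT90}. Pellarin and Perkins proved the existence of such
interpolations for twisted harmonic sums \cite{PP22}. The power sums of
the roots of an Artin--Schreier equation are given by the classical
Girard--Waring formula; see \cite{Gekeler88} for related formulas over
$\Fq[\theta]$. Tuples $(d_i)$ with $\sum q^{-d_i}$ integral occur in
Pellarin's conjectural zeta identities, treated by Le and Ngo Dac
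\cite{LeNgoDac21}. Hu, Yau, and Yu use them to index the coefficients of
the Pellarin--Perkins correction polynomials \cite[Section 4]{HYY26}, and
Lemma~\ref{lem:kraft}(i) below is a form of their correspondence between
these tuples and chains of integers. To count the tuples modulo $p$, we
use Abhyankar's generalized power series \cite{Abhyankar56}.

\subsection{The evaluation problem}

Let $q$ be a power of a prime $p$, let $A:=\Fq[\theta]$, and let
$A_{+,n}$ be the set of monic elements of degree $n$. We write $C$ for
the Carlitz module and $\exp_C$ for its exponential. For $s\geqslant1$
and $m\geqslant1$, the special polynomials are defined as formal series
in $z$ by
\begin{align}
 \Sp_s(X_1,\ldots,X_s;z)
 &:=\exp_C\left(\sum_{n\geqslant0}\ \sum_{a\in A_{+,n}}
       \frac{C_a(X_1)\cdots C_a(X_s)}{a}\,z^{q^n}\right)
   =\sum_{n\geqslant0}P_{s,n}z^{q^n},\label{eq:definition}\\
 S_m(x,z)&:=\Sp_m(x,\ldots,x;z)=\sum_{n\geqslant0}p_{m,n}(x)z^{q^n}.
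 \label{eq:definition-one}
\end{align}
The log-algebraicity theorem asserts that both series are polynomials
over $A$.

The definition presents $P_{s,n}$ as a sum of $1+q+\cdots+q^n$ fractions.
All the denominators cancel, and for large $n$ the whole sum cancels.
The problem is to find what remains, that is, to give a formula for
$\Sp_s$ and $S_m$ which holds for every exponent and is visibly a
polynomial over $A$. We solve this problem and use the solution to
replace Anderson's three degree bounds by equalities.

\subsection{The closed formula}

For $j\in\mathbb Z$, put $\theta_j:=\theta^{q^j}$. Fractional powers are
taken in a perfect closure.

\begin{definition}\label{def:carry}
Let $\bd=(d_1,\ldots,d_s)$ be a tuple of nonnegative integers, and put
\[
 m_j:=\#\{i:d_i=j\},\qquad
 \ell(\bd):=\max_id_i,\qquad
 \wt(\bd):=\sum_{i=1}^sq^{-d_i}.
\]
A \emph{carry sequence} for $\bd$ is a finitely supported sequence
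$\kappa=(\kappa_j)_{j\geqslant0}$ of nonnegative integers such that
\begin{equation}\label{eq:carry}
 m_{j+1}+\kappa_{j+1}=q\kappa_j+(q-1)\delta_j\qquad(j\geqslant0),
\end{equation}
where each $\delta_j$ is a nonnegative integer and $\delta_j=0$ whenever
$\kappa_j=0$. We put $|\kappa|:=\sum_j\kappa_j$,
$|\delta|:=\sum_j\delta_j$, and
\[
 \mu(\bd,\kappa):=\prod_{j:\,\kappa_j>0}
       \binom{\kappa_j-1+\delta_j}{\delta_j}.
\]
The set of all pairs $(\bd,\kappa)$ is denoted by $\Ccal_s$.
\end{definition}

The set $\Ccal_s$ is finite by Lemma~\ref{lem:carry}. For
$n\geqslant0$, let
\begin{equation}\label{eq:h}
 h_n(\kappa):=\bigl[U^{|\kappa|-n}\bigr]\,
 \frac{\prod_{j\geqslant0}(1-\theta_{n-j}U)^{\kappa_j}}
      {\prod_{j=0}^n(1-\theta_{n-j}U)},
\end{equation}
where the bracket extracts a coefficient of a power series in $U$. When
$\ell(\bd)\leqslant n$, only $\theta_0,\ldots,\theta_n$ occur, so
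$h_n(\kappa)\in\Fp[\theta]$.

\begin{theoremletter}\label{thm:A}
Let $s\geqslant1$.
\begin{enumerate}[label=(\roman*)]
\item For every $n\geqslant0$,
\begin{equation}\label{eq:main}
 P_{s,n}=\sum_{\substack{(\bd,\kappa)\in\Ccal_s\\
                  \ell(\bd)\leqslant n\leqslant|\kappa|}}
 (-1)^{|\kappa|}\mu(\bd,\kappa)\,h_n(\kappa)
       \prod_{i=1}^sX_i^{q^{n-d_i}}.
\end{equation}
\item The polynomial
\[
 G_s(y):=\sum_{(\bd,\kappa)\in\Ccal_s}\mu(\bd,\kappa)
       \prod_{i=1}^sX_i^{q^{-d_i}}
       \prod_{j\geqslant0}(\theta_{-j}-y)^{\kappa_j}
\]
has the Newton expansion
\[
 G_s(y)=\sum_{n\geqslant0}P_{s,n}^{\,q^{-n}}\,
       (y-\theta_0)(y-\theta_{-1})\cdots(y-\theta_{1-n}).
\]
\end{enumerate}
\end{theoremletter}

Setting every $X_i$ equal to $x$ evaluates $S_m$. The proof does not use
the log-algebraicity theorem.

\subsection{Leading forms and exact degrees}

For an exponent $s\geqslant2$, define integers $\rho$ and $\nu$ by
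\begin{equation}\label{eq:rho-nu}
 s=\rho+(q-1)\nu,\qquad2\leqslant\rho\leqslant q.
\end{equation}
Thus $\nu\geqslant2$ exactly when $s\geqslant2q$.

\begin{theoremletter}\label{thm:B}
Let $s\geqslant1$.
\begin{enumerate}[label=(\roman*)]
\item The coefficient $P_{s,n}$ is nonzero if and only if $(q-1)n<s$. Its
total degree in $X_1,\ldots,X_s$ is then $(s-(q-1)n)q^n$, and its
homogeneous part of that degree is
\[
 (-1)^n\sum_{\substack{0\leqslant e_1,\ldots,e_s\leqslant n\\
              q^{e_1}+\cdots+q^{e_s}=(s-(q-1)n)q^n}}
       X_1^{q^{e_1}}\cdots X_s^{q^{e_s}}.
\]
\item If $s\leqslant2q-1$, then $\Sp_s$ has coefficients in $\Fp$. If
$s\geqslant2q$, then $\deg_\theta\Sp_s=q^{\nu-1}$.
\end{enumerate}
\end{theoremletter}

On the diagonal, distinct terms of \eqref{eq:main} merge and may cancel
modulo $p$. The next theorem determines the effect of this cancellation
on the degrees. We apply \eqref{eq:rho-nu} with $s=m$.

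\begin{theoremletter}\label{thm:C}
Let $m\geqslant1$, and write $m=r+(q-1)u$ with $1\leqslant r\leqslant q-1$.
\begin{enumerate}[label=(\roman*)]
\item The coefficient $p_{m,n}$ is nonzero if and only if $n\leqslant u$.
For such $n$,
\[
 p_{m,n}(x)=(-1)^n\binom{m+n-1}{qn}x^{(m-(q-1)n)q^n}
       +\text{terms of lower degree in }x.
\]
\item We have $p_{m,u}=(-1)^ux^{rq^u}$, and
\[
 \deg_zS_m=q^u,\qquad\deg_xS_m=rq^u.
\]
\item If $m\leqslant2q-1$, then $S_m\in\Fp[x,z]$. If $m\geqslant2q$, then
\[
 \deg_\theta S_m=
 \begin{cases}
  q^{\nu-1},&\nu\not\equiv1\pmod p,\\
  2q^{\nu-2},&p=2,\ \nu\equiv3\pmod4,\text{ and }\rho\geqslant3,\\
  q^{\nu-2},&\text{in all other cases.}
 \end{cases}
\]
\end{enumerate}
\end{theoremletter}

\subsection{Organization of the paper}

Section~\ref{sec:preliminaries} collects the facts we need about Carlitz
coefficients, divided differences, and carry sequences. In
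Section~\ref{sec:formula} we sum along a tower of Artin--Schreier
equations and prove Theorem~\ref{thm:A}. Section~\ref{sec:kraft} counts
the solutions of Kraft's equality modulo $p$, together with the first
moments of their carries. Theorems~\ref{thm:B} and~\ref{thm:C} are proved
in Section~\ref{sec:degrees}. The last section contains examples and the
corresponding formula for the Anderson--Stark unit.

\section{Preliminaries on Carlitz coefficients and carry sequences}
\label{sec:preliminaries}

Throughout, $\overline K$ is an algebraic closure of $K:=\Fq(\theta)$.
A general reference for the Carlitz module is \cite[Chapter 3]{Goss96}.

\subsection{The Artin--Schreier tower}

\begin{notation}\label{not:carlitz}
The Carlitz module is given by $C_\theta(X)=\theta X+X^q$. For $a\in A$,
write $C_a(X)=\sum_e\psi_e(a)X^{q^e}$. Then $\psi_0(a)=a$, and
$\psi_{\deg a}(a)=1$ if $a$ is monic. The exponential is
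\[
 \exp_C(z)=\sum_{k\geqslant0}\frac{z^{q^k}}{D_k},\qquad
 D_k:=\prod_{e=0}^{k-1}(\theta_k-\theta_e).
\]
\end{notation}

In this notation, \eqref{eq:definition} reads
\begin{equation}\label{eq:expanded}
 P_{s,n}=\sum_{k=0}^n\frac1{D_k}\sum_{a\in A_{+,n-k}}
       \frac{C_a(X_1)^{q^k}\cdots C_a(X_s)^{q^k}}{a^{q^k}}.
\end{equation}

\begin{lemma}\label{lem:tower}
Let $0\leqslant k\leqslant n$ and $L:=n-k$. For $a\in A_{+,L}$, write
\[
 C_a(X)^{q^k}=\sum_{j=0}^Lv_jX^{q^{n-j}}.
\]
Then $v_L=a^{q^k}$, and $a\mapsto(v_0,\ldots,v_L)$ is a bijection from
$A_{+,L}$ onto the set of solutions in $\overline K$ of
\begin{equation}\label{eq:tower}
 v_0=1,\qquad v_{j+1}^q-v_{j+1}=(\theta_{n-j}-\theta_k)v_j
       \quad(0\leqslant j<L).
\end{equation}
No coordinate of a solution is zero.
\end{lemma}

\begin{proof}
The coefficient of $X^{q^e}$ in $C_\theta\circ C_a=C_a\circ C_\theta$ gives
\[
 \psi_{e-1}(a)^q-\psi_{e-1}(a)=(\theta_e-\theta)\psi_e(a).
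\]
Since $v_j=\psi_{L-j}(a)^{q^k}$, raising this identity to the power $q^k$
with $e=L-j$ gives \eqref{eq:tower}. The map is injective because $v_L$
determines $a$. Each equation in \eqref{eq:tower} is separable of degree
$q$ in $v_{j+1}$, so the system has $q^L=|A_{+,L}|$ solutions and the map
is onto. Finally, $\theta_{n-j}\ne\theta_k$ for $j<L$, so $v_j\ne0$
implies $v_{j+1}\ne0$.
\end{proof}

\subsection{Divided differences}

For a polynomial $F(y)$ over a field and distinct elements
$y_0,\ldots,y_n$ of that field, put
\begin{equation}\label{eq:divided}
 [y_0,\ldots,y_n]F:=\sum_{k=0}^n\frac{F(y_k)}{\prod_{e\ne k}(y_k-y_e)}.
\end{equation}
By partial fractions, this is the coefficient of $y^{-1}$ in the
expansion of $F(y)/\prod_e(y-y_e)$ at infinity. For an infinite sequence
of distinct nodes, Newton's interpolation formula states that
\begin{equation}\label{eq:newton}
 F(y)=\sum_{n\geqslant0}\bigl([y_0,\ldots,y_n]F\bigr)
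       (y-y_0)\cdots(y-y_{n-1}).
\end{equation}

\subsection{Carry sequences}

\begin{lemma}\label{lem:carry}
Let $(\bd,\kappa)\in\Ccal_s$.
\begin{enumerate}[label=(\roman*)]
\item We have $\kappa_j>0$ if and only if $j<\ell(\bd)$. In particular,
$\ell(\bd)\leqslant|\kappa|$ and $m_0+\kappa_0\geqslant1$.
\item The number of entries and the weight satisfy
\begin{align}
 s&=m_0+\kappa_0+(q-1)\bigl(|\kappa|+|\delta|\bigr),\label{eq:size}\\
 \wt(\bd)&=m_0+\kappa_0+(q-1)\sum_{j\geqslant0}\delta_jq^{-j-1}.
 \label{eq:weight}
\end{align}
\item We have $\wt(\bd)\leqslant s-(q-1)|\kappa|$, with equality if and
only if $|\delta|=0$. The set $\Ccal_s$ is finite.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{(i).} If $\kappa_j=0$, then \eqref{eq:carry} gives
$m_{j+1}=\kappa_{j+1}=0$. By induction all later terms vanish, so
$\ell(\bd)\leqslant j$. If $j$ is the last index with $\kappa_j>0$, then
$m_{j+1}\geqslant q$, so $\ell(\bd)\geqslant j+1$. This proves the
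equivalence. If $\kappa_0=0$, it follows that $m_0=s\geqslant1$.

\emph{(ii).} Summing \eqref{eq:carry} over $j$ gives \eqref{eq:size}.
If we first multiply by $q^{-j-1}$, the terms involving $\kappa$
telescope and we obtain \eqref{eq:weight}.

\emph{(iii).} The first assertion follows by comparing the two identities
in (ii). It bounds $|\kappa|$ in terms of $s$. By (i), it then bounds the
entries of $\bd$ and the support of $\kappa$.
\end{proof}

\begin{lemma}\label{lem:h}
Let $(\bd,\kappa)\in\Ccal_s$ and $n\geqslant0$.
\begin{enumerate}[label=(\roman*)]
\item We have
\[
 [\theta_0,\ldots,\theta_n]\prod_{j\geqslant0}(\theta_{n-j}-y)^{\kappa_j}
 =(-1)^{|\kappa|}h_n(\kappa).
\]
\item We have $h_n(\kappa)=0$ unless
$\ell(\bd)\leqslant n\leqslant|\kappa|$, and $h_{|\kappa|}(\kappa)=1$.
\item If $\ell(\bd)\leqslant n<|\kappa|$ and
$b:=\min\{\kappa_0-1,|\kappa|-n\}$, then
\[
 \deg_\theta h_n(\kappa)\leqslant bq^n+(|\kappa|-n-b)q^{n-1}
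       \leqslant(|\kappa|-n)q^n.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{(i).} Use the description of \eqref{eq:divided} as a coefficient at
infinity, with $U=1/y$.

\emph{(ii).} The series in \eqref{eq:h} has constant term one, which
settles the cases $n\geqslant|\kappa|$. If $n<\ell(\bd)$, then
$\kappa_0,\ldots,\kappa_n$ are positive by Lemma~\ref{lem:carry}(i). The
series is then a polynomial of degree $|\kappa|-n-1$.

\emph{(iii).} Here $\kappa_0\geqslant1$. Formula \eqref{eq:h} exhibits
$h_n(\kappa)$ as a form of degree $|\kappa|-n$ in
$\theta_0,\ldots,\theta_n$. The variable $\theta_n$ enters only through
the factor $(1-\theta_nU)^{\kappa_0-1}$, so its exponent is at most $b$.
\end{proof}

\section{Artin--Schreier sums and the closed formula}\label{sec:formula}

The inner sums of \eqref{eq:expanded} run over different sets for
different $k$. We show that they are nevertheless the terms of one
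divided difference.

\subsection{One step of the tower}

\begin{notation}\label{not:gamma}
For integers $N,c\geqslant0$, define $\gamma(N,c)\in\mathbb Z$ as follows.
Put $\gamma(0,0):=1$. If $c\geqslant1$ and $N=qc+(q-1)i$ for an integer
$i\geqslant0$, put $\gamma(N,c):=\binom{c-1+i}{i}$. In all other cases,
put $\gamma(N,c):=0$.
\end{notation}

A finitely supported sequence $\kappa$ is a carry sequence for $\bd$
exactly when the integer $\prod_j\gamma(m_{j+1}+\kappa_{j+1},\kappa_j)$
is nonzero. This integer is then $\mu(\bd,\kappa)$.

\begin{lemma}\label{lem:power-sum}
Let $w$ be a nonzero element of an algebraically closed field of
characteristic $p$. For every $N\geqslant0$,
\[
 \sum_{v^q-v=w}v^{N-1}=-\sum_{c\geqslant0}\gamma(N,c)w^{c-1}.
\]
\end{lemma}

\begin{proof}
The logarithmic derivative of $T^q-T-w$ is
\[
 \sum_{v^q-v=w}\frac1{T-v}=\frac{-1}{T^q-T-w}.
\]
Setting $T=0$ gives the case $N=0$. At infinity, the right-hand side is
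\[
 -\sum_{c\geqslant1}\frac{w^{c-1}}{(T^q-T)^c}
 =-\sum_{c\geqslant1}\sum_{i\geqslant0}
       \binom{c-1+i}{i}w^{c-1}T^{-qc-(q-1)i}.
\]
For $N\geqslant1$, compare the coefficients of $T^{-N}$.
\end{proof}

\subsection{Summation along the tower}

For $\bd\in\mathbb Z_{\geqslant0}^s$ and $n\geqslant0$, put
\[
 g_{\bd,n}(y):=\sum_{\kappa:\,(\bd,\kappa)\in\Ccal_s}\mu(\bd,\kappa)
       \prod_{j\geqslant0}(\theta_{n-j}-y)^{\kappa_j}.
\]

\begin{proposition}\label{prop:tower-sum}
Suppose that $\ell(\bd)\leqslant n$ and $0\leqslant k\leqslant n$. The
coefficient of $\prod_iX_i^{q^{n-d_i}}$ in
\[
 \sum_{a\in A_{+,n-k}}
       \frac{C_a(X_1)^{q^k}\cdots C_a(X_s)^{q^k}}{a^{q^k}}
\]
equals $g_{\bd,n}(\theta_k)/\prod_{e=k+1}^n(\theta_k-\theta_e)$.
\end{proposition}

\begin{proof}
Put $L:=n-k$. If $\ell(\bd)>L$, the monomial does not occur. In this case
every carry sequence for $\bd$ has $\kappa_L>0$. Hence $\theta_k-y$
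divides $g_{\bd,n}(y)$, and the stated value is also zero.

Assume that $\ell(\bd)\leqslant L$. By Lemma~\ref{lem:tower}, the
coefficient is the sum of
\[
 v_1^{m_1}\cdots v_L^{m_L}\cdot v_L^{-1}
\]
over the solutions of \eqref{eq:tower}. Put $\kappa_L:=0$, and sum over
$v_L,v_{L-1},\ldots,v_1$ in this order. When we reach $v_{j+1}$, it
carries the exponent $m_{j+1}+\kappa_{j+1}-1$.
Lemma~\ref{lem:power-sum}, with $w=(\theta_{n-j}-\theta_k)v_j\ne0$, gives
\[
 \sum_{v_{j+1}}v_{j+1}^{m_{j+1}+\kappa_{j+1}-1}
 =\sum_{\kappa_j\geqslant0}\gamma(m_{j+1}+\kappa_{j+1},\kappa_j)\,
   \frac{(\theta_{n-j}-\theta_k)^{\kappa_j}}{\theta_k-\theta_{n-j}}\,
   v_j^{\kappa_j-1}.
\]
Thus $v_j$ carries the exponent $m_j+\kappa_j-1$ at the next step. The
process ends at $v_0=1$.

The sequences $(\kappa_0,\ldots,\kappa_{L-1},0,0,\ldots)$ for which the
product of the integers $\gamma$ is nonzero are carry sequences for
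$\bd$. By Lemma~\ref{lem:carry}(i), every carry sequence for $\bd$ has
this form. The numerators therefore add up to $g_{\bd,n}(\theta_k)$, and
the common denominator is $\prod_{j<L}(\theta_k-\theta_{n-j})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
\emph{(i).} Each monomial in \eqref{eq:expanded} has the form
$\prod_iX_i^{q^{n-d_i}}$ for a unique $\bd$ with $\ell(\bd)\leqslant n$.
The definition of $D_k$ gives
\[
 D_k\prod_{e=k+1}^n(\theta_k-\theta_e)
 =\prod_{\substack{0\leqslant e\leqslant n\\e\ne k}}(\theta_k-\theta_e).
\]
By Proposition~\ref{prop:tower-sum}, the coefficient of this monomial in
$P_{s,n}$ is therefore $[\theta_0,\ldots,\theta_n]g_{\bd,n}$. Now
\eqref{eq:main} follows from Lemma~\ref{lem:h}(i)--(ii).

\emph{(ii).} By Lemma~\ref{lem:h}(ii), the sum in \eqref{eq:main} may be
extended over all of $\Ccal_s$. Hence
\[
 P_{s,n}=[\theta_0,\ldots,\theta_n]
       \sum_{\bd}g_{\bd,n}(y)\prod_iX_i^{q^{n-d_i}}.
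\]
The polynomial on the right is obtained by raising the coefficients of
$G_s(y)$ to the power $q^n$. Taking $q^n$-th roots gives
$P_{s,n}^{\,q^{-n}}=[\theta_0,\theta_{-1},\ldots,\theta_{-n}]G_s$.
It remains to apply \eqref{eq:newton}.
\end{proof}

\begin{remark}\label{rem:individual}
Formula \eqref{eq:main} determines every coefficient, but we do not give
a digit criterion for an arbitrary coefficient to vanish. Such a
criterion would include the coefficient of $X_1\cdots X_s$, which is
$\sum_{a\in A_{+,n}}a^{s-1}$ and whose vanishing is the subject of
Sheats's theorem \cite{Sheats98}.
\end{remark}

\section{Kraft tuples and their carries modulo \texorpdfstring{$p$}{p}}
\label{sec:kraft}

The extremal terms of \eqref{eq:main} are those with $|\delta|=0$. On the
diagonal they combine into counting numbers, which we now evaluate.

\subsection{Tuples of integral weight}

\begin{notation}\label{not:kraft}
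For integers $W\geqslant1$ and $n\geqslant0$, let $\Kcal(W,n)$ be the set
of tuples of $W+(q-1)n$ nonnegative integers with weight $W$. We call its
elements \emph{Kraft tuples}.
\end{notation}

\begin{lemma}\label{lem:kraft}
Let $s=W+(q-1)n$ with $W\geqslant1$ and $n\geqslant0$.
\begin{enumerate}[label=(\roman*)]
\item The map $(\bd,\kappa)\mapsto\bd$ is a bijection from the pairs in
$\Ccal_s$ with $|\delta|=0$ and $|\kappa|=n$ onto $\Kcal(W,n)$. For these
pairs, $\mu(\bd,\kappa)=1$, $\kappa_0=W-m_0$, and
$\kappa_j\equiv-m_j\pmod p$ for $j\geqslant1$.
\item The set $\Kcal(W,n)$ is nonempty. If $W\geqslant2$ and
$n\geqslant2$, it contains a tuple with $\kappa_0=2$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{(i).} Such a pair has weight $W$ by Lemma~\ref{lem:carry}(iii).
Conversely, let $\bd\in\Kcal(W,n)$. The equations
$m_{j+1}+\kappa_{j+1}=q\kappa_j$ have a unique finitely supported
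solution in rational numbers, namely
\[
 \kappa_j=\sum_{l>j}m_lq^{j-l}=q^jW-\sum_{l\leqslant j}m_lq^{j-l}.
\]
The first expression is nonnegative and the second is an integer.
Equations \eqref{eq:size} and \eqref{eq:weight} give $|\kappa|=n$. The
remaining assertions follow from the second expression and the
definition of $\mu$.

\emph{(ii).} Replacing an entry $d$ by $q$ entries equal to $d+1$
preserves the weight and adds $q-1$ entries. Start from $W$ zeros and
make $n$ such replacements. To obtain $\kappa_0=2$, apply exactly two of
them to zeros.
\end{proof}

From now on, $\kappa$ attached to a Kraft tuple means the sequence of
Lemma~\ref{lem:kraft}(i).

\subsection{Counting with a generalized power series}

\begin{lemma}\label{lem:hahn}
Let $N,c,j\geqslant1$. Modulo $p$, the number of tuples
$(d_1,\ldots,d_N)$ of positive integers with weight $c$ and $d_1=j$ is
$\gamma(N,c)$ if $j=1$, and is zero if $j\geqslant2$.
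\end{lemma}

\begin{proof}
In the field of Hahn series in $w^{-1}$ over $\Fp$, with rational
exponents, put
\[
 v:=\sum_{d\geqslant1}w^{q^{-d}}.
\]
Then $v^q-v=w$. The number in question reduces modulo $p$ to the
coefficient of $w^{c-q^{-j}}$ in $v^{N-1}$. Dividing $T^{N-1}$ by
$T^q-T-w$, we obtain polynomials $f_a\in\Fp[w]$ such that
\begin{equation}\label{eq:remainder}
 T^{N-1}\equiv\sum_{a=0}^{q-1}f_a(w)T^a\pmod{T^q-T-w}.
\end{equation}

Every exponent in $v^a$ is a sum of $a$ numbers $q^{-d}$ with
$d\geqslant1$. Suppose that it is congruent to $-q^{-j}$ modulo
$\mathbb Z$. Then $a+1\leqslant q$ positive numbers, each at most $1/q$,
have an integral sum. This forces $a=q-1$, $j=1$, and all the $d$ equal
to $1$. The required coefficient is therefore zero for $j\geqslant2$,
and for $j=1$ it is the coefficient of $w^{c-1}$ in $f_{q-1}$.

To find $f_{q-1}$, sum \eqref{eq:remainder} over the roots of $T^q-T-w$.
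By Lemma~\ref{lem:power-sum}, the sum of their $a$-th powers is zero for
$0\leqslant a<q-1$ and is $-1$ for $a=q-1$. The same lemma then gives
$f_{q-1}=\sum_c\gamma(N,c)w^{c-1}$.
\end{proof}

\begin{proposition}\label{prop:moments}
Let $W,n\geqslant1$ and $s:=W+(q-1)n$. For $1\leqslant c\leqslant W$, put
\[
 \Kcal_c:=\{\bd\in\Kcal(W,n):\kappa_0=c\},\qquad
 M_c:=\binom{s}{W-c}\binom{n-1}{c-1}.
\]
The following congruences hold modulo $p$.
\begin{enumerate}[label=(\roman*)]
\item We have
\[
 |\Kcal_c|\equiv M_c,\qquad
 \sum_{\Kcal_c}\kappa_1\equiv(n-c)M_c,\qquad
 \sum_{\Kcal_c}\kappa_j\equiv0\quad(j\geqslant2).
\]
\item For $0\leqslant a<W$,
\[
 \sum_{\Kcal(W,n)}\binom{\kappa_0-1}{a}
 \equiv\binom{n-1}{a}\binom{qn+W-1-a}{W-1-a}.
\]
If $W\leqslant q$, the second factor on the right is congruent to one.
For $a\geqslant W$, the sum on the left is zero.
\end{enumerate}
\end{proposition}

\begin{proof}
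\emph{(i).} A tuple in $\Kcal_c$ has $W-c$ zeros, which can be placed in
$\binom s{W-c}$ ways. Its other $N:=c+(q-1)n$ entries are positive and
have weight $c$. Since $N=qc+(q-1)(n-c)$, we have
$\gamma(N,c)=\binom{n-1}{c-1}$; both sides vanish when $c>n$. Summing
Lemma~\ref{lem:hahn} over $j$ gives $|\Kcal_c|\equiv M_c$.

The $N$ positive entries play symmetric roles. The same lemma therefore
shows that $\sum_{\Kcal_c}m_j$ is congruent to $NM_c$ for $j=1$ and to
zero for $j\geqslant2$. Finally, $\kappa_j\equiv-m_j$ and $N\equiv c-n$.

\emph{(ii).} The sets $\Kcal_c$ partition $\Kcal(W,n)$, because
$n\geqslant1$ forces $\kappa_0\geqslant1$. If $a>n-1$, both sides are
congruent to zero by (i). Otherwise, Vandermonde's identity gives
\[
 \sum_c\binom{c-1}aM_c
 =\binom{n-1}a\sum_c\binom s{W-c}\binom{n-1-a}{c-1-a}
 =\binom{n-1}a\binom{s+n-1-a}{W-1-a},
\]
and $s+n=qn+W$. The assertion for $W\leqslant q$ follows from Lucas's
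theorem. The last assertion holds because $\kappa_0\leqslant W$.
\end{proof}

\begin{remark}
For $q=2$ and $W=1$, part (ii) with $a=0$ says that the number of ordered
representations of $1$ as a sum of $s$ powers of $1/2$ is odd. Giorgilli
and Molteni determined this number modulo $8$ \cite{GM13}.
\end{remark}

\section{Leading forms and degrees}\label{sec:degrees}

\subsection{The degrees in \texorpdfstring{$z$ and $x$}{z and x}}

\begin{proof}[Proof of Theorem~\ref{thm:B}(i)]
A term of \eqref{eq:main} has total degree $\wt(\bd)q^n$, and
Lemma~\ref{lem:carry}(iii) gives
\[
 0<\wt(\bd)\leqslant s-(q-1)|\kappa|\leqslant s-(q-1)n.
\]
So the sum is empty unless $W:=s-(q-1)n$ is positive. The degree $Wq^n$
is reached exactly when $|\kappa|=n$ and $|\delta|=0$. By
Lemmas~\ref{lem:kraft} and~\ref{lem:h}(ii), these terms are indexed by the
nonempty set $\Kcal(W,n)$, and each has coefficient $(-1)^n$. Their
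monomials are distinct. The substitution $e_i=n-d_i$ gives the stated
form.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}(i)--(ii)]
\emph{(i).} The condition $(q-1)n<m$ is equivalent to $n\leqslant u$. By
Theorem~\ref{thm:B}(i), $p_{m,n}$ vanishes for $n>u$. For
$n\leqslant u$, put $W:=m-(q-1)n$. Then $\deg_xp_{m,n}\leqslant Wq^n$,
and the coefficient of $x^{Wq^n}$ is $(-1)^n|\Kcal(W,n)|$. For
$n\geqslant1$, Proposition~\ref{prop:moments}(ii) with $a=0$ gives
\[
 |\Kcal(W,n)|\equiv\binom{qn+W-1}{W-1}=\binom{m+n-1}{qn}.
\]
For $n=0$, both sides equal one.

This coefficient may vanish, so we prove that $p_{m,n}\ne0$ by evaluating
at a torsion point, as in Anderson's estimates \cite{Anderson96}. Extend
$\deg_\theta$ to $\overline K$, and choose $\lambda$ with
$\lambda^{q-1}=-\theta$. Then $C_a(\lambda)=a(0)\lambda$ and
$\deg_\theta\lambda=1/(q-1)$. Also $\deg_\theta D_k=kq^k$. When every
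$X_i$ equals $\lambda$, the $k$-th term of \eqref{eq:expanded} has degree
at most
\[
 q^k\left(\frac m{q-1}-n\right),
\]
with equality for $k=n$. The factor in parentheses is positive. Hence the
term $k=n$ strictly dominates, and $p_{m,n}(\lambda)\ne0$.

\emph{(ii).} Since $m_0+\kappa_0\geqslant1$, equation \eqref{eq:size}
gives $|\kappa|+|\delta|\leqslant u$. Only $\Kcal(r,u)$ therefore
contributes to $p_{m,u}$, and its cardinality is congruent to
$\binom{qu+r-1}{r-1}\equiv1$. This gives $p_{m,u}$ and the degree in $z$.
For $0\leqslant k\leqslant u$, the inequality $1+(q-1)k\leqslant q^k$
yields
\[
 \deg_xp_{m,u-k}\leqslant\bigl(r+(q-1)k\bigr)q^{u-k}\leqslant rq^u.
 \qedhere
\]
\end{proof}

\subsection{The terms of large degree in \texorpdfstring{$\theta$}{theta}}

For $s=1$, the set $\Ccal_1$ has one element and $\Sp_1=X_1z$. Let
$s\geqslant2$, with $\rho$ and $\nu$ as in \eqref{eq:rho-nu}. Equation
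\eqref{eq:size} becomes
\[
 1\leqslant m_0+\kappa_0=\rho+(q-1)\bigl(\nu-|\kappa|-|\delta|\bigr).
\]
Thus either $|\kappa|+|\delta|\leqslant\nu$, or else $\rho=q$,
$|\kappa|+|\delta|=\nu+1$, and $m_0+\kappa_0=1$. Every pair in $\Ccal_s$
consequently has exactly one of the following types.
\begin{center}
\begin{tabular}{c|c|c|c|l}
\hline
Type & $|\kappa|$ & $|\delta|$ & $\wt(\bd)$ & Further conditions\\
\hline
I & $\nu$ & $0$ & $\rho$ & $\kappa_0\leqslant\rho$\\
II & $\nu+1$ & $0$ & $1$ & $\rho=q$, $\kappa_0=1$, $m_0=0$\\
III & $\nu$ & $1$ & $<2$ & $\rho=q$, $\kappa_0=1$, $m_0=0$\\
IV & $\leqslant\nu-1$ & any & any & none\\
\hline
\end{tabular}
\end{center}
The weights are read from \eqref{eq:weight}.

\begin{notation}\label{not:E}
Let $E_n$ be the contribution of type I to $P_{s,n}$, and put
$E_{-1}:=0$. By Lemmas~\ref{lem:kraft}(i) and~\ref{lem:h}(ii),
\begin{equation}\label{eq:E}
 E_n=(-1)^\nu\sum_{\bd\in\Kcal(\rho,\nu)}h_n(\kappa)
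       \prod_{i=1}^sX_i^{q^{n-d_i}}.
\end{equation}
Let $R_n$ be the contribution of types III and IV.
\end{notation}

\begin{lemma}\label{lem:types}
Let $s\geqslant2$.
\begin{enumerate}[label=(\roman*)]
\item If $\rho<q$, then $P_{s,n}=E_n+R_n$. If $\rho=q$, then
$P_{s,n}=E_n-E_{n-1}+R_n$.
\item If $\nu\leqslant1$, all the $E_n$ and $R_n$ have coefficients in
$\Fp$.
\item If $\nu\geqslant2$, then
\[
 \deg_\theta E_{\nu-1}\leqslant q^{\nu-1},\qquad
 \deg_\theta E_{\nu-2}\leqslant2q^{\nu-2}.
\]
Every other $E_n$, and every $R_n$, has degree at most $q^{\nu-2}$ in
$\theta$.
\item If $\nu\geqslant2$, the homogeneous part of $P_{s,\nu-1}$ of degree
$\rho q^{\nu-1}$ in the $X_i$ differs from $E_{\nu-1}$ by a polynomial
with coefficients in $\Fp$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{(i).} Let $\rho=q$. Adding one to every entry is a bijection from
the tuples of type I onto those of type II. It changes $\kappa$ into
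$\kappa':=(1,\kappa_0,\kappa_1,\ldots)$. By \eqref{eq:h},
$h_n(\kappa')=h_{n-1}(\kappa)$ for $n\geqslant1$, while
$h_0(\kappa')=0$. The monomial at level $n$ becomes the original monomial
at level $n-1$, and the sign changes. So type II contributes $-E_{n-1}$.

\emph{(ii).} Here the pairs of types I, III, and IV have
$|\kappa|\leqslant1$, hence $\ell(\bd)=|\kappa|$. They contribute only
when $n=|\kappa|$, and then $h_n(\kappa)=1$.

\emph{(iii).} We use Lemma~\ref{lem:h}(iii) and the inequality
$k\leqslant q^{k-1}$ for $k\geqslant1$. A term of type III has degree at
most $(\nu-n)q^{n-1}\leqslant q^{\nu-2}$. A term of type IV has degree at
most $(\nu-1-n)q^n\leqslant q^{\nu-2}$.

The terms of $E_{\nu-k}$ have degree at most $kq^{\nu-k}$. This gives the
claims for $k\leqslant2$. For $k\geqslant3$ we have $k\leqslant q^{k-2}$,
except when $(q,k)=(2,3)$. In that case $\kappa_0\leqslant\rho=2$, and
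the first bound of Lemma~\ref{lem:h}(iii) is at most
$2^{\nu-3}+2\cdot2^{\nu-4}=2^{\nu-2}$.

\emph{(iv).} Types II and III have weight less than $\rho$, so they do
not contribute in this degree. A pair of type IV contributes to
$P_{s,\nu-1}$ only if $|\kappa|=\nu-1$, and then $h_{\nu-1}(\kappa)=1$.
\end{proof}

For a tuple of type I with $\nu\geqslant1$, formula \eqref{eq:h} gives
\begin{equation}\label{eq:linear}
 h_{\nu-1}(\kappa)=\sum_{e=0}^{\nu-1}\theta_e
       -\sum_{j\geqslant0}\kappa_j\theta_{\nu-1-j}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:B}(ii)]
Lemma~\ref{lem:types}(i)--(iii) settles the case $s\leqslant2q-1$ and
gives the upper bound for $s\geqslant2q$. In the latter case,
Lemma~\ref{lem:kraft}(ii) supplies a tuple of type I with $\kappa_0=2$.
By \eqref{eq:linear}, the coefficient of its monomial in $E_{\nu-1}$ has
degree $q^{\nu-1}$. Lemma~\ref{lem:types}(iv) shows that the same is true
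in $P_{s,\nu-1}$.
\end{proof}

\subsection{Cancellation on the diagonal}

Take $s=m\geqslant2q$, and let $\varepsilon_n(x)$ be the restriction of
$E_n$ to the diagonal.

\begin{proposition}\label{prop:diagonal}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item We have
\[
 \varepsilon_{\nu-1}=(-1)^\nu
  \bigl(\theta_0+\cdots+\theta_{\nu-2}+(1-\nu)\theta_{\nu-1}\bigr)
  x^{\rho q^{\nu-1}}.
\]
\item Suppose that $\nu\equiv1\pmod p$. If $p=2$, $\nu\equiv3\pmod4$, and
$\rho\geqslant3$, then $\deg_\theta\varepsilon_{\nu-2}=2q^{\nu-2}$.
Otherwise, $\deg_\theta\varepsilon_{\nu-2}\leqslant q^{\nu-2}$.
\end{enumerate}
\end{proposition}

\begin{proof}
By \eqref{eq:E}, we have
$\varepsilon_n=(-1)^\nu x^{\rho q^n}\sum h_n(\kappa)$. Here and below,
unmarked sums run over $\Kcal(\rho,\nu)$ and are computed modulo $p$. We
apply Proposition~\ref{prop:moments} to this set, noting that
$2\leqslant\rho\leqslant q$.

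\emph{(i).} Part (ii) of that proposition, with $a=0$ and $a=1$, gives
$\sum1=1$ and $\sum\kappa_0=\nu$. Part (i) then gives
$\sum\kappa_1=\nu\sum1-\sum\kappa_0=0$, and $\sum\kappa_j=0$ for
$j\geqslant2$. Substitute these values in \eqref{eq:linear}.

\emph{(ii).} Put $n:=\nu-2$. Formula \eqref{eq:h} expresses $h_n(\kappa)$
as a quadratic form in the $\theta_{n-j}$. Its monomials that do not
involve $\theta_n$ have degree at most $2q^{n-1}\leqslant q^n$ in
$\theta$. The others add up to
\[
 \binom{\kappa_0-1}2\theta_n^2
 +\sum_{j\geqslant1}(\kappa_0-1)(\kappa_j-\eta_j)\theta_n\theta_{n-j},
\]
where $\eta_j:=1$ for $j\leqslant n$ and $\eta_j:=0$ for $j>n$.

By Proposition~\ref{prop:moments}(i), the sum of each mixed coefficient
over $\Kcal(\rho,\nu)$ is an integer combination of the numbers
$(c-1)M_c$. These vanish modulo $p$, because
\[
 (c-1)\binom{\nu-1}{c-1}=(\nu-1)\binom{\nu-2}{c-2}.
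\]
By Proposition~\ref{prop:moments}(ii), the coefficient of $\theta_n^2$
sums to zero if $\rho=2$, and to $\binom{\nu-1}2$ if $\rho\geqslant3$.
Since $p$ divides $\nu-1$, this binomial coefficient is prime to $p$
exactly when $p=2$ and $\nu\equiv3\pmod4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}(iii)]
The case $m\leqslant2q-1$ follows from Theorem~\ref{thm:B}(ii). Let
$m\geqslant2q$. Restriction to the diagonal preserves homogeneous parts
and does not increase degrees in $\theta$. By Lemma~\ref{lem:types}(iv)
and Proposition~\ref{prop:diagonal}(i),
\[
 \deg_\theta S_m\geqslant\deg_\theta\varepsilon_{\nu-1}=
 \begin{cases}
  q^{\nu-1},&\nu\not\equiv1\pmod p,\\
  q^{\nu-2},&\nu\equiv1\pmod p.
 \end{cases}
\]
In the first case, Theorem~\ref{thm:B}(ii) gives equality.

In the second case, apply Lemma~\ref{lem:types}(i) and (iii). Every
summand there has degree at most $q^{\nu-2}$ on the diagonal, with the
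possible exception of $\varepsilon_{\nu-2}$. If this one has larger
degree, it is the unique summand of largest degree in $p_{m,\nu-2}$, so
it does not cancel. Proposition~\ref{prop:diagonal}(ii) now gives the
two remaining values.
\end{proof}

\section{Examples and the Anderson--Stark unit}\label{sec:examples}

\subsection{Small exponents}

\begin{example}\label{ex:small}
For $m\leqslant q-1$, only the zero tuple occurs, and $S_m=x^mz$. For
$q\leqslant m\leqslant2q-2$, we have $u=1$, and Theorem~\ref{thm:C}(ii)
gives
\[
 S_m=x^mz-x^{(m-q+1)q}z^q.
\]
For $m=2q-1$, we have $\rho=q$ and $\nu=1$. Types I and II contribute
$-x^{q^2}z^q$ and $x^{q^2}z^{q^2}$. The only pair of type III is
$\bd=(1,\ldots,1)$ with $\kappa=(1,0,\ldots)$. Hence
\[
 S_{2q-1}=x^{2q-1}z-\bigl(x^{2q-1}+x^{q^2}\bigr)z^q+x^{q^2}z^{q^2}.
\]
\end{example}

\begin{example}\label{ex:three}
Take $q=2$ and $s=3$. Up to permutation, the tuples that have a carry
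sequence are $(0,0,0)$, $(0,1,1)$, $(1,1,1)$, and $(1,2,2)$. Omitting
trailing zeros, their carry sequences are the empty sequence, $(1)$,
$(1)$, and $(1,1)$. All the multiplicities equal one. With
$\sigma:=X_1+X_2+X_3$, formula \eqref{eq:main} gives
\[
 \Sp_3=X_1X_2X_3\bigl(z+(1+\sigma)z^2+\sigma z^4\bigr).
\]
\end{example}

\subsection{Small multiples of \texorpdfstring{$q$}{q}}

\begin{example}\label{ex:multiples}
Let $m=aq$ with $1\leqslant a\leqslant q-1$. On the diagonal, a profile
$(m_j)$ is counted by a multinomial coefficient. By Lucas's theorem, this
coefficient vanishes modulo $p$ unless $m_j=qa_j$ for all $j$, with
$\sum_ja_j=a$.

Consider such a profile with $\ell:=\ell(\bd)\geqslant1$. At $j=\ell-1$,
equation \eqref{eq:carry} forces $\delta_{\ell-1}=0$ and
$\kappa_{\ell-1}=a_\ell$. If $\ell\geqslant2$, the equation at $j=\ell-2$
gives $\delta_{\ell-2}\geqslant q-a_\ell$, and hence
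$\kappa_{\ell-2}\leqslant a_{\ell-1}+a_\ell-(q-1)\leqslant0$. This
contradicts Lemma~\ref{lem:carry}(i). Only $\ell\leqslant1$ occurs, so on
the diagonal
\[
 G_{aq}(y)=\bigl(x^q+(\theta-y)x\bigr)^a.
\]

For $a=2$ and $q\geqslant3$, Theorem~\ref{thm:A}(ii) gives the first
special polynomial that involves $\theta$:
\[
 S_{2q}=x^{2q}z-\bigl(2x^{q^2+q}+(\theta^q-\theta)x^{2q}\bigr)z^q
       +x^{2q^2}z^{q^2}.
\]
For $q=4$ and $a=3$, we have $\rho=\nu=3$. The coefficient of $x^{12}z^4$
in $S_{12}$ is $(\theta^4+\theta)^2$, of degree $8=2q^{\nu-2}$. This is
the smallest instance of the middle case of Theorem~\ref{thm:C}(iii).
\end{example}

\subsection{The Anderson--Stark unit}

Put $b_e(t):=(t-\theta_0)\cdots(t-\theta_{e-1})$. The Anderson--Stark unit
associated with Pellarin's $L$-value in $s$ variables, in the form
studied in \cite{ATR17}, is
\[
 \sigma_s(t_1,\ldots,t_s;z):=\sum_{n\geqslant0}z^n\sum_{k=0}^n
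   \frac{b_k(t_1)\cdots b_k(t_s)}{D_k}
   \sum_{a\in A_{+,n-k}}\frac{a(t_1)\cdots a(t_s)}{a^{q^k}}.
\]

\begin{corollary}\label{cor:stark}
For every $s\geqslant1$,
\[
 \sigma_s=\sum_{(\bd,\kappa)\in\Ccal_s}(-1)^{|\kappa|}\mu(\bd,\kappa)
   \sum_{n=\ell(\bd)}^{|\kappa|}h_n(\kappa)\,z^n
   \prod_{i=1}^sb_{n-d_i}(t_i).
\]
\end{corollary}

\begin{proof}
Consider the $K$-linear map on $\Fq$-linear polynomials that sends
$X^{q^e}$ to $b_e(t)$. We have
$C_\theta(X)^{q^e}=\theta_eX^{q^e}+X^{q^{e+1}}$ and
$tb_e=\theta_eb_e+b_{e+1}$. So the map turns substitution of
$C_\theta(X)$ into multiplication by $t$, and it sends $C_a(X)^{q^k}$ to
$b_k(t)a(t)$. Apply it in each variable to \eqref{eq:expanded} and to
\eqref{eq:main}.
\end{proof}

\end{document}
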